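\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Pp}{\mathcal{P}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\reg}{\mathrm{reg}}

\title{Unitarity of the Krammer Representations\\ of Complex Braid Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

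\begin{document}
\maketitle

\begin{abstract}
Let $W$ be a finite complex reflection group. We prove Marin's conjecture that the generalized Krammer representation of its braid group is unitarizable for large $m$ and small $h$. More precisely, we find an explicit arrangement of hyperplanes in the parameter space outside which the summand attached to each orbit of reflecting hyperplanes is irreducible and carries an invariant Hermitian form. We compute the signature in all chambers which touch the monomial representations, and obtain in this way an explicit convex domain of unitarity. The argument does not use the classification of reflection groups. It also gives unitarity, near the classical limit, for the monodromy of all modules over Brauer--Chen algebras with large loop parameter.
\end{abstract}

\section*{Introduction}

This paper is concerned with invariant inner products on representations of complex braid groups. The Lawrence--Krammer representation, by which Bigelow~\cite{Big} and Krammer~\cite{Kra} proved the linearity of the ordinary braid groups, was extended to the Artin groups of type $ADE$ in~\cite{CW,Dig}. Marin described these representations as the monodromy of a logarithmic connection~\cite{Ma1}, and then found such a connection for every complex reflection group generated by involutions~\cite{Ma2}. It depends on a coupling constant $h$ and a second parameter~$m$. Z.~Chen~\cite{Che} extended the construction to reflections of arbitrary order, and placed it in the representation theory of an algebra of Brauer type.

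For large real $m$, the residues of Marin's connection are self-adjoint for a positive definite form. Marin's unitarizability conjecture~\cite{Ma2} predicts that the monodromy then preserves a positive definite form as well, provided that $h$ is small (and real, in the normalization used below). This does not follow formally, since the constant form is not parallel. For the ordinary braid groups, an invariant form was constructed by Budney~\cite{Bud} and Song~\cite{Son}, and Budney showed that it is definite for suitable parameters. To our knowledge, the cases known so far all concern Coxeter groups.

Our main result, Theorem~\ref{TheoMain}, provides the invariant form for every complex reflection group, and determines its signature on explicit chambers of the parameter space. In particular, if $W$ has $r$ reflections, all of order two, then Marin's representation is unitarizable as soon as
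\[
m>r \qquad\text{and}\qquad |h|\,(m+r)<1 .
\]
Corollary~\ref{CorMarin} gives finer bounds, and Proposition~\ref{PropSharp} shows that under a mild condition the form becomes indefinite when they are crossed. For the group $G_{34}$, for instance, these bounds are $m>81$ and $|h|(m+3)<1$.

The proof has two ingredients. The first is a chain of explicit gauge transformations which shift one of the parameters by integers. It leads to an irreducibility criterion valid for all $W$; for the ordinary braid groups, the parameters of reducibility were determined in~\cite{LW}. The second is the observation that the residues of the connection admit no non-trivial equivariant deformation with fixed local data. That rigidity produces invariant Hermitian forms is a familiar principle for hypergeometric groups~\cite{BH}, and Marin has used it, together with associators, for braid groups~\cite{Ma3}. Here we apply it to formal deformations, by means of Kohno's theorem~\cite{Koh}. The signature is then read off in a degenerate limit, since it cannot change while the representation remains irreducible. For continuity arguments of this kind, see~\cite{CHL} in the setting of Dunkl connections and~\cite{DeC} in that of highest weight modules with a contraction parameter.

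We point out three limitations:
\begin{itemize}\itemsep=0pt
\item the signature is computed only in the chambers which touch the monomial representations, so that we do not list all unitarizable parameters,
\item for general modules over Brauer--Chen algebras, our bounds are not explicit,
\item the question of faithfulness is not addressed.
\end{itemize}

The paper is organized as follows. Section~\ref{section1} introduces the Krammer connections and the shift operators between them. Section~\ref{section2} establishes irreducibility and rigidity. In Section~\ref{section3} we construct the invariant forms and compute their signatures, and in Section~\ref{section4} we treat the Brauer--Chen algebras. Appendix~\ref{SecFormal} contains the two facts on formal monodromy that we need.

\section{Krammer connections and their shifts}\label{section1}

Let $E$ be a finite-dimensional complex Hilbert space, and let $W\subseteq U(E)$ be a finite group generated by reflections, of any order. We write $R$ for the set of reflections in $W$ and $\A$ for the set of their fixed hyperplanes. We use the following notation:
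\begin{itemize}\itemsep=0pt
\item for $H\in\A$, $\alpha_H\in E^*$ is a linear form of norm one with kernel $H$, and $\omega_H=d\alpha_H/\alpha_H$,
\item for $s\in R$ with fixed hyperplane $H$, $\alpha_s=\alpha_H$ and $\omega_s=\omega_H$,
\item $W_H$ is the pointwise stabilizer of $H$, $n_H$ is its order, and $s_H$ is its generator with determinant $\exp(2\pi i/n_H)$,
\item an \emph{edge} is an intersection $Y$ of two distinct elements of $\A$.
\end{itemize}
For $s\in R$ and $\alpha\in E^*$, the form $s\alpha-\alpha$ is a multiple of $\alpha_s$. Consequently,
\begin{gather}\label{EqEdge}
\text{if $sK=H\neq K$ with $H,K\in\A$, then $s$ fixes $H\cap K$ pointwise.}
\end{gather}

Put $X=E\setminus\bigcup_{H\in\A}H$ and fix $x_0\in X$. The \emph{braid group} of $W$ is the finitely generated group $B=\pi_1(X/W)$, and the pure braid group is $P=\pi_1(X)$, see~\cite{BMR}. We represent an element of $B$ by a path $\gamma$ in $X$ from $x_0$ to a point $w^{-1}x_0$. The product is taken in the order which makes $\gamma\mapsto w$ a homomorphism $B\to W$, with kernel $P$.

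\begin{Definition}
Let $V$ be a finite-dimensional $W$-module. A \emph{residue system} on $V$ is a family $t=(t_H)_{H\in\A}$ in $\End(V)$ such that
\begin{enumerate}\itemsep=0pt
\item[(E)] $wt_Hw^{-1}=t_{wH}$ for all $w\in W$ and $H\in \A$,
\item[(F)] $\big[t_H,\sum_{K\supseteq Y}t_K\big]=0$ for each edge $Y$ and each $H\supseteq Y$.
\end{enumerate}
A \emph{formal} residue system is a family in $\End(V)[[u]]$ satisfying the same conditions.
\end{Definition}

Condition (F) expresses the flatness of the connection $\nabla=d-\sum_H\omega_Ht_H$ on $X\times V$~\cite{Koh}. Condition (E) says that $\nabla$ is equivariant for the action $(\widehat{w}f)(x)=wf(w^{-1}x)$ on sections. If $T(\gamma)$ denotes the parallel transport along $\gamma$, we obtain the \emph{monodromy representation}
\[
\rho_t\colon \ B\to\GL(V),\qquad \rho_t(\gamma)=w\,T(\gamma).
\]

Fix now a $W$-orbit $\Cc\subseteq\A$. Define numbers $\lambda(w,H)$ of modulus one by $w\alpha_H=\lambda(w,H)\alpha_{wH}$. For $k\in\Z$, let $V_k$ be the unitary $W$-module with orthonormal basis $(v_H)_{H\in\Cc}$ and action
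\[
wv_H=\lambda(w,H)^kv_{wH}.
\]
Thus $V_0$ is a permutation module. We write $\pi_H$ for the orthogonal projection onto $\C v_H$, and put $\pi_H=0$ for $H\notin\Cc$. Coordinates of vectors and entries of matrices always refer to the basis~$(v_H)$.

Our parameters are a conjugation invariant function $\mu\colon R\to\C$ and a number $\tau\in\C$. In the group algebra of $W$, put
\[
S_H=\sum_{1\neq s\in W_H}\mu_s\,s,\qquad S_Y=\sum_{K\supseteq Y}S_K,\qquad S=\sum_{H\in\A}S_H,
\]
so that $S$ is central. Similarly, we write $\pi_Y=\sum_{K\supseteq Y}\pi_K$.

\begin{Definition}
For $k\in\Z$, we define operators on $V_k$ by
\[
G_k=\tau-k-S,\qquad t^{(k)}_H=S_H+\pi_HG_k .
\]
We call $t^{(k)}=t^{(k)}(\mu,\tau)$ the $k$-th \emph{Krammer system} of the orbit $\Cc$.
\end{Definition}

By~\eqref{EqEdge}, we have
\begin{gather}\label{EqOff}
(G_k)_{KH}=-(S_{Y})_{KH}\qquad\text{for distinct $H,K\in\Cc$ and $Y=H\cap K$.}
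\end{gather}
For $k=0$, the next proposition is due to Marin and Z.~Chen~\cite{Ma2,Che}.

\begin{Proposition}\label{PropFlat}
Each $t^{(k)}$ is a residue system.
\end{Proposition}
\begin{proof}
Condition (E) is clear. Fix an edge $Y$ and $H\supseteq Y$, and put
\[
Z=\sum_{K\supseteq Y}t_K^{(k)}=S_Y+\pi_YG_k,\qquad Z^\flat=S_Y+G_k\pi_Y,
\]
so that $G_kZ=Z^\flat G_k$. By (E), the operator $Z$ commutes with $W_H$, hence with $S_H$. It remains to show that $Z$ commutes with $\pi_HG_k$ when $H\in\Cc$.

Let $K\in\Cc$ be different from $H$. We claim that $Z_{KH}=0=Z^\flat_{HK}$. If $K\supseteq Y$, this is~\eqref{EqOff}. If not, it holds because the reflections occurring in $S_Y$ permute the hyperplanes containing $Y$. Moreover, $Z_{HH}$ and $Z^\flat_{HH}$ are the same number $z$. Hence $Z\pi_H=z\pi_H=\pi_HZ^\flat$, and
\[
Z\pi_HG_k=\pi_HZ^\flat G_k=\pi_HG_kZ.\qedhere
\]
\end{proof}

We write $\nabla^{(k)}$ and $\rho^{(k)}_{\mu,\tau}$ for the associated connection and monodromy representation, and we call $\rho_{\mu,\tau}=\rho^{(0)}_{\mu,\tau}$ the \emph{Krammer representation} of $\Cc$. For $\mu=0$ it is a monomial representation.

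\begin{Remark}\label{RemMarin}
Suppose that all reflections have order two, and let $N$ be the number of $s\in R$ with $sH\neq H$, for a fixed $H\in\Cc$. Take
\begin{gather}\label{EqMarin}
\mu_s=h\quad\text{for all $s\in R$},\qquad \tau=h\big(m-N-1+|R|\big).
\end{gather}
Then $t_H^{(0)}v_H=hm\,v_H$ for $H\in\Cc$, while for $K\in\Cc$ different from $H\in\A$,
\[
t_H^{(0)}v_K=h\big(v_{s_HK}-\#\{s\in R\mid sK=H\}\,v_H\big),
\]
the last term being absent if $H\notin\Cc$. Up to the normalization of $h$, these are the formulas of~\cite{Ma2}. Marin's representation is the direct sum of the resulting $\rho_{\mu,\tau}$ over all orbits $\Cc$.
\end{Remark}

The different Krammer systems are linked as follows.

\begin{Proposition}\label{PropShift}
The formula
\[
\Lambda_kf=\sum_{H\in\Cc}\frac{(G_kf)_H}{\alpha_H}\,v_H
\]
defines a $W$-equivariant bundle map $X\times V_k\to X\times V_{k+1}$ which intertwines $\nabla^{(k)}$ and $\nabla^{(k+1)}$. In particular, $\rho^{(k)}_{\mu,\tau}\cong\rho^{(k+1)}_{\mu,\tau}$ whenever $G_k$ is invertible.
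\end{Proposition}
\begin{proof}
The map is equivariant because $G_k$ commutes with $W$, and because the additional factor $\lambda(w,H)$ in the action on $V_{k+1}$ cancels the one coming from $\alpha_H^{-1}$.

Below, we abbreviate $L=s^{-1}K$ and $\lambda=\lambda(s,L)$ inside each sum over $s\in R$. A local section $f$ is flat for $\nabla^{(k)}$ if and only if
\begin{gather}\label{EqFlatSec}
df_K=(\tau-k)\,\omega_Kf_K+\sum_{s\in R}\mu_s\lambda^k(\omega_s-\omega_K)f_L\qquad\text{for all $K\in\Cc$}.
\end{gather}
In that case $g=G_kf$ satisfies $dg=\sum_H\omega_H(S_H+G_k\pi_H)g$, that is,
\begin{gather}\label{EqFlatSec2}
dg_K=(\tau-k)\,\omega_Kg_K+\sum_{s\in R}\mu_s\lambda^k(\omega_s-\omega_L)g_L .
\end{gather}
For $\alpha\in E^*$, the one-form $\alpha\,\omega_s-d\alpha$ depends only on $\alpha$ modulo $\C\alpha_s$. As $\alpha_L$ and $s\alpha_L=\lambda\alpha_K$ agree modulo $\C\alpha_s$, we get
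\[
\alpha_L(\omega_s-\omega_L)=\lambda\,\alpha_K(\omega_s-\omega_K).
\]
Inserting this in~\eqref{EqFlatSec2}, we find that the functions $g_K/\alpha_K$ satisfy~\eqref{EqFlatSec} with $k+1$ in place of $k$. So $\Lambda_k$ sends flat sections to flat sections. Since $\nabla^{(k)}$ has local flat frames, $\Lambda_k$ intertwines the connections, and its value at $x_0$ intertwines the monodromy representations.
\end{proof}

\section{Irreducibility and rigidity}\label{section2}

The notation of Section~\ref{section1} remains in force. For $\xi\in E$, we consider the following operator of Dunkl type (cf.~\cite{DO}) on sections of $X\times V_k$:
\[
D_\xi=\nabla^{(k)}_\xi+\sum_{s\in R}\mu_s\frac{\alpha_s(\xi)}{\alpha_s}\,\widehat{s}.
\]
Written out, this reads
\begin{gather}\label{EqDunkl}
D_\xi f=\partial_\xi f+\sum_{s\in R}\mu_s\,\alpha_s(\xi)\,\frac{\widehat{s}f-sf}{\alpha_s}-\sum_{H\in\Cc}\alpha_H(\xi)\,\frac{(G_kf)_H}{\alpha_H}\,v_H .
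\end{gather}
If $f\colon E\to V_k$ is polynomial, then so are the first two terms on the right, because $\widehat{s}f$ and $sf$ agree on the hyperplane of $s$. Hence, for polynomial $f$,
\begin{gather}\label{EqPol}
\text{all $D_\xi f$ are polynomial}\ \Longleftrightarrow\ \text{$(G_kf)_H$ vanishes on $H$ for all $H\in\Cc$}\ \Longleftrightarrow\ \text{$\Lambda_kf$ is polynomial.}
\end{gather}

\begin{Lemma}\label{LemNoPol}
Suppose that $G_k$ is invertible for all $k\geq0$. Then a space $\Mm$ of polynomial maps $E\to V_0$ which is stable under all $D_\xi$ is zero.
\end{Lemma}
\begin{proof}
By Proposition~\ref{PropShift}, the $\Lambda_k$ commute with the $D_\xi$. So by~\eqref{EqPol}, $\Lambda_0\Mm$ is again a space of polynomial maps which is stable under the $D_\xi$. By induction, the same is true for $\Lambda_k\cdots\Lambda_0\Mm$ for each $k\geq 0$. But each $\Lambda_k$ is injective and lowers the degree.
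\end{proof}

\begin{Theorem}\label{TheoIrr}
If $G_k$ is invertible for all $k\in\Z$, then $\rho_{\mu,\tau}$ is irreducible.
\end{Theorem}
\begin{proof}
By parallel transport, a non-zero proper invariant subspace gives a non-zero proper subbundle $M\subseteq X\times V_0$ which is stable under $W$ and $\nabla^{(0)}$. As the connection has regular singularities, $M$ is algebraic~\cite[Chapter~II]{Del}. Hence the space $\Mm$ of polynomial maps $E\to V_0$ which restrict to sections of $M$ is non-zero. The operators $D_\xi$ preserve the sections of $M$.

If $(G_0f)_H$ vanishes on $H$ for all $f\in\Mm$ and $H\in\Cc$, then $\Mm$ is stable under the $D_\xi$ by~\eqref{EqPol}, contradicting Lemma~\ref{LemNoPol}. So this fails for some $f$ and $H$. Choose $\xi$ with $\alpha_H(\xi)\neq0$. By~\eqref{EqDunkl}, the map $\big(\prod_{K\in\A}\alpha_K\big)D_\xi f$ lies in $\Mm$, and its restriction to $H$ is a non-zero polynomial multiple of $v_H$. By equivariance, $\Mm$ contains such an element $f^H$ for every $H\in\Cc$.

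We now pass to the dual connection. Identify $V_{-k}^*$ with $V_k$ by the bilinear pairing for which the two bases $(v_H)$ are dual. Put $\check{\mu}_s=-\mu_{s^{-1}}$ and $\check{\tau}=-\tau$, and mark the objects attached to $(\check\mu,\check\tau)$ in the same way. Then $\check{G}_k=-(G_{-k})^{\mathsf T}$ is invertible for all $k$. The dual of $\nabla^{(0)}$ is given by the residue system
\[
-\big(t_H^{(0)}\big)^{\mathsf T}=\check{S}_H+\check{G}_0\pi_H=\check{G}_0\,\check{t}^{(0)}_H\,\check{G}_0^{-1}.
\]
Hence, if $M^\perp$ is the annihilator of $M$, then $\check{G}_0^{-1}M^\perp$ is a non-zero algebraic subbundle which is stable under $W$ and $\check\nabla^{(0)}$. Let $g$ be any polynomial section of it. Then $\check{G}_0g$ pairs to zero with $f^H$ on $X$, hence on all of $E$, and so $(\check{G}_0g)_H$ vanishes on $H$. By~\eqref{EqPol}, the non-zero space of all such $g$ is stable under the $\check{D}_\xi$. This contradicts Lemma~\ref{LemNoPol} for $(\check\mu,\check\tau)$.
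\end{proof}

We turn to deformations. For a $W$-module $V$, let $\Gg$ be the group $1+u\End(V)[[u]]$.

\begin{Definition}\label{DefRigid}
Let $t$ be a residue system on $V$. A formal residue system $t'$ is a \emph{locally trivial deformation} of $t$ if for each $H\in\A$ there is $g_H\in\Gg$, commuting with $W_H$, such that $t'_H=g_Ht_Hg_H^{-1}$. We call $t$ \emph{rigid} if for each such $t'$ there is a single $g\in\Gg$, commuting with~$W$, such that $t'_H=gt_Hg^{-1}$ for all $H$.
\end{Definition}

\begin{Proposition}\label{PropRigid}
If $G_k$ is invertible, then $t^{(k)}$ is rigid.
\end{Proposition}
\begin{proof}
Let $t'$ be a locally trivial deformation. As $g_H$ commutes with $S_H$, we have $t'_H=S_H+p_H$ with $p_H=g_H\pi_HG_kg_H^{-1}$. So $p_H=0$ for $H\notin\Cc$, while for $H\in\Cc$ the image of $p_H$ is $\C[[u]]g_Hv_H$. These images form a direct sum decomposition of $V_k[[u]]$, and they are permuted by $W$ because of (E). Let $\pi'_H$ be the corresponding projections. Then $\sum_H\pi_H'\pi_H$ lies in $\Gg$, commutes with $W$, and maps $\C[[u]]v_H$ onto the image of $p_H$. After conjugating by its inverse, we may assume that $p_H$ has image $\C[[u]]v_H$. Then $p_H=\pi_HG'$ with $G'=\sum_Hp_H$, and it is enough to prove that $G'=G_k$.

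On the diagonal we have $G'_{HH}=\Tr(p_H)=\Tr(\pi_HG_k)=(G_k)_{HH}$. Let $H,K\in\Cc$ be distinct, and put $Y=H\cap K$. The operator $Z'=S_Y+\pi_YG'$ commutes with $t'_H$ by (F) and with $S_H$ by~(E). It therefore preserves the image of $p_H$, so that
\[
0=Z'_{KH}=(S_Y)_{KH}+G'_{KH}.
\]
By~\eqref{EqOff}, $G'_{KH}=(G_k)_{KH}$.
\end{proof}

\section{Invariant Hermitian forms}\label{section3}

We first show that, for a rigid residue system, an invariant form can be transferred from the residues to the monodromy.

\begin{Proposition}\label{PropTransfer}
Let $t$ be a rigid residue system on $V$. Let $\langle\;,\,\rangle$ be a non-degenerate $W$-invariant Hermitian form on $V$ for which all $t_H$ are self-adjoint. Then there is a family of Hermitian forms $\langle\;,\,\rangle_u$, depending analytically on a real parameter $u$ near $0$, such that $\langle\;,\,\rangle_0=\langle\;,\,\rangle$ and $\langle\;,\,\rangle_u$ is invariant under $\rho_{ut}(B)$.
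\end{Proposition}
\begin{proof}
The matrices $\rho_{ut}(b)$ are entire functions of $u$. Their Taylor series define a homomorphism $\rho\colon B\to\GL(V[[u]])$ which reduces modulo $u$ to the action of $W$. Extend the adjoint operation of $\langle\;,\,\rangle$ to $\End(V)[[u]]$ by $u^*=u$, and put
\[
\rho^\dagger(b)=(\rho(b)^*)^{-1}.
\]
This is again a homomorphism which reduces to the action of $W$. By Lemma~\ref{LemRH}, it is $\Gg$-conjugate to $\rho_{ut'}$ for some formal residue system $t'$.

We claim that $t'$ is a locally trivial deformation of $t$. Fix $H\in\A$ and put
\[
a=s_H^{-1}\exp(2\pi i\,ut_H/n_H),\qquad a'=s_H^{-1}\exp(2\pi i\,ut'_H/n_H).
\]
By Lemma~\ref{LemLocal}, $\rho(\sigma_H)$ is $\Gg$-conjugate to $a$, and $\rho^\dagger(\sigma_H)$ is $\Gg$-conjugate to $a'$. But $(a^*)^{-1}=a$ and $\Gg^*=\Gg$, so $\rho^\dagger(\sigma_H)$ is also $\Gg$-conjugate to $a$. Hence $a'=g_Hag_H^{-1}$ for some $g_H\in\Gg$. Since $s_H$ commutes with $t_H$ and $t'_H$, taking $n_H$-th powers and then logarithms gives $t'_H=g_Ht_Hg_H^{-1}$. Comparing with $a'=g_Hag_H^{-1}$ once more, we see that $g_H$ commutes with $s_H$. This proves the claim.

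By rigidity, $\rho_{ut'}$ is $\Gg$-conjugate to $\rho$. So there is $F\in\Gg$ with $\rho^\dagger=F\rho F^{-1}$, that is,
\begin{gather}\label{EqForm}
\rho(b)^*F\rho(b)=F\qquad\text{for all $b\in B$}.
\end{gather}
As $B$ is finitely generated,~\eqref{EqForm} amounts to a finite linear system for $F$ over the discrete valuation ring $\C\{u\}$ of convergent power series. By the Smith normal form, each formal solution is a $\C[[u]]$-linear combination of convergent ones. There is therefore a convergent solution with $F(0)=1$. Replacing it by $\frac12(F+F^*)$, we can put $\langle v,w\rangle_u=\langle F(u)v,w\rangle$.
\end{proof}

\begin{Definition}
We call $\mu$ \emph{real} if $\mu_{s^{-1}}=\overline{\mu_s}$ for all $s\in R$. Let $\Pp$ be the real vector space of pairs $(\mu,\tau)$ with $\mu$ and $\tau$ real, and let $\Pp_{\reg}$ be the subset on which all $G_k$, $k\in\Z$, are invertible. A \emph{chamber} is a connected component of $\Pp_{\reg}$.
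\end{Definition}

On $\Pp$, the operators $S_H$ and $G_k$ are self-adjoint for the inner product $(\;,\,)$ of $V_k$. The set $\Pp_{\reg}$ is the complement of the locally finite family of affine hyperplanes
\[
\tau=k+\sum_{s\in R}\mu_s\frac{\chi(s)}{\chi(1)},\qquad k\in\Z,\quad\text{$\chi$ an irreducible character occurring in $V_k$}.
\]
In particular, the chambers are open and convex.

\begin{Theorem}\label{TheoMain}
Let $W$ be a finite complex reflection group, let $\Cc$ be an orbit of reflecting hyperplanes, and let $(\mu,\tau)\in\Pp_{\reg}$.
\begin{enumerate}\itemsep=0pt
\item[$1.$] The Krammer representation $\rho_{\mu,\tau}$ is irreducible, and it preserves a non-degenerate Hermitian form which is unique up to a real scalar.
\item[$2.$] If the closure of the chamber of $(\mu,\tau)$ contains the point $(0,k)$ for some $k\in\Z$, then this form has, up to sign, the same signature as $G_k$.
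\item[$3.$] In particular, $\rho_{\mu,\tau}$ is unitarizable on the non-empty open convex set
\[
\Omega=\{(\mu,\tau)\in\Pp\mid \text{$G_k>0$ for all $k\leq0$, \ $G_k<0$ for all $k\geq1$}\}.
\]
\end{enumerate}
\end{Theorem}
\begin{proof}
For $p=(\mu,\tau)\in\Pp_{\reg}$ and $k\in\Z$, the form $\langle v,w\rangle=(G_kv,w)$ on $V_k$ is non-degenerate and $W$-invariant. The $t_H^{(k)}$ are self-adjoint for it, since $G_kt_H^{(k)}=G_kS_H+G_k\pi_HG_k$ is self-adjoint for $(\;,\,)$. Furthermore,
\[
u\,t^{(k)}(p)=t^{(k)}(p_u),\qquad\text{where}\quad p_u=\big(u\mu,\ k+u(\tau-k)\big).
\]
Propositions~\ref{PropRigid} and~\ref{PropTransfer} therefore give:
\begin{enumerate}
\item[$(*)$] for small real $u$, $\rho^{(k)}_{p_u}$ preserves a Hermitian form with the signature of $G_k(p)$.
\end{enumerate}

1. The sesquilinear forms which are invariant under $\rho_p$ are the solutions of a finite linear system, whose coefficients are real analytic functions of $p\in\Pp$. A non-zero solution exists if and only if all minors of size $|\Cc|^2$ vanish. By $(*)$ with $k=0$ and by analyticity, these minors vanish on the line $\R p$ for each $p\in\Pp_{\reg}$. So $\rho_p$ preserves a non-zero sesquilinear form. Its Hermitian and skew-Hermitian parts are invariant too, and we get a non-zero invariant Hermitian form. As $\rho_p$ is irreducible by Theorem~\ref{TheoIrr}, this form is non-degenerate, and by Schur's lemma it spans the space of all invariant sesquilinear forms.

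2. By part 1, the above linear system has constant rank on $\Pp_{\reg}$. Hence the form can locally be chosen continuous in $p$, and its signature is constant up to sign on each chamber. If the closure of the chamber of $p$ contains $(0,k)$, then by convexity $p_u$ lies in this chamber for $0<u\leq1$. Since $\rho_{p_u}\cong\rho^{(k)}_{p_u}$ by Proposition~\ref{PropShift}, the assertion follows from $(*)$.

3. The set $\Omega$ contains the points $(0,\tau)$ with $0<\tau<1$. So it is a chamber with $(0,0)$ in its closure, and $G_0$ is positive definite on it.
\end{proof}

We now specialize to Marin's parameters. For the rest of this section, all reflections have order two, $h$ and $m$ are real, and $N$ and $(\mu,\tau)$ are as in Remark~\ref{RemMarin}. Put
\[
\Theta=\sum_{s\in R}(1-s),\qquad y=h(m-N-1),\qquad\text{so that}\qquad G_k=y-k+h\Theta .
\]
Let $\nu$ be the largest eigenvalue of $\Theta$ on $V_1$. It is also the largest eigenvalue on the conjugate module~$V_{-1}$.

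\begin{Lemma}\label{LemBound}
On each $V_k$ we have $0\leq\Theta\leq2N+2$. Moreover, $\nu\geq N+2$.
\end{Lemma}
\begin{proof}
Each $1-s$ is a positive operator. A reflection $s\neq s_H$ with $sH=H$ fixes $\alpha_H$, since $s\alpha_H-\alpha_H\in\C\alpha_s\cap\C\alpha_H$. So at most $N+1$ reflections move $v_H$, and the absolute values in each column of $\Theta$ add up to at most $2N+2$. On $V_1$ we have $s_Hv_H=-v_H$, so that the diagonal entries of $\Theta$ are equal to $N+2$.
\end{proof}

\begin{Corollary}\label{CorMarin}
The Krammer representation of $\Cc$ is irreducible and unitarizable if
\begin{gather}\label{EqTriangle}
m>N+1\qquad\text{and}\qquad 0<|h|\,(m-N-1+\nu)<1 .
\end{gather}
In particular, Marin's representation is unitarizable if $m>|R|$ and $|h|(m+|R|)<1$.
\end{Corollary}
\begin{proof}
Under~\eqref{EqTriangle}, $y$ and $h$ are non-zero and have the same sign, so $G_0$ is definite. The norm of $y+h\Theta$ on $V_{\pm1}$ is $|y|+\nu|h|<1$. By Lemma~\ref{LemBound}, its norm on any $V_k$ is at most $2(|y|+\nu|h|)<2$. Hence all $G_k$ are invertible. This remains true if $h$ is multiplied by some $u\in(0,1]$, so the chamber of $(\mu,\tau)$ has $(0,0)$ in its closure, and Theorem~\ref{TheoMain} applies. For the last assertion, the case $h=0$ is trivial, and otherwise we use that $N+1\leq|R|$ and $\nu-N-1\leq N+1$ for every orbit.
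\end{proof}

For $h>0$, condition~\eqref{EqTriangle} describes the triangle $h>0$, $y>0$, $y+\nu h<1$ in the $(h,y)$-plane. Its side $h=0$ consists of monomial representations. Let $\ell_0$ and $\ell_1$ be the other two open sides, lying on the lines $y=0$ and $y+\nu h=1$ respectively.

\begin{Proposition}\label{PropSharp}
Let $k\in\{0,1\}$, and suppose that $\Theta$ is not a scalar on $V_k$. Let $q\in\ell_k$. Then the Krammer representation is not unitarizable at any point $p$ outside the closed triangle which is sufficiently close to $q$.
\end{Proposition}
\begin{proof}
On the closed segment from the vertex $(h,y)=(0,k)$ to $q$, all $G_j$ with $j\neq k$ are invertible. Indeed, for such $j$ we have $G_j\geq y-j>0$ if $j\leq0$, we have $G_j\leq\nu h-1<0$ if $j=1$, and we have $G_j\leq y+(2N+2)h-2<0$ if $j\geq2$, by Lemma~\ref{LemBound}. The same then holds on the segment from $(0,k)$ to $p$.

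The smallest eigenvalue of $\Theta$ on $V_0$ is $0$, and the largest on $V_1$ is $\nu$. So exactly one of the distinct eigenvalues of $G_k$ changes sign across $\ell_k$, and $G_k(p)$ is invertible and indefinite. Along the segment from $(0,k)$ to $p$, the operator $G_k$ is only rescaled. Hence $p\in\Pp_{\reg}$, and its chamber has $(0,k)$ in its closure. By Theorem~\ref{TheoMain}, the invariant form at $p$ is unique up to a scalar and indefinite.
\end{proof}

\begin{Remark}
Suppose that $W$ is irreducible of rank at least two, and that the product of any two non-commuting reflections has order three. This covers the types $ADE$ as well as the non-real groups $G(3,3,n)$, $G_{33}$ and $G_{34}$. Let $\Gamma$ be the Gram operator on $V_1$,
\[
\Gamma v_H=\sum_{K\in\Cc}2(\alpha_H,\alpha_K)\,v_K,
\]
the inner product being linear in the first variable. If $s_KH\neq H$, then $|2(\alpha_H,\alpha_K)|=1$, and $s_K\alpha_H$ is the unique form $\beta$ of norm one with kernel $s_HK$ and $2(\alpha_H,\beta)=1$. As $K\mapsto s_HK$ permutes these $N$ hyperplanes, the corresponding vectors $s_Kv_H$ add up to $(\Gamma-2)v_H$. Hence $\Theta=N+4-\Gamma$ on $V_1$. Now $\Gamma$ is positive and non-zero, and it is singular because $\alpha_H$, $\alpha_K$, $s_K\alpha_H$ are linearly dependent. So $\nu=N+4$, and~\eqref{EqTriangle} becomes
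\[
m>N+1,\qquad 0<|h|\,(m+3)<1 .
\]
On $V_0$, the operator $\Theta$ is singular with diagonal entries $N>0$. Thus Proposition~\ref{PropSharp} applies to both sides of the triangle. One has $N=2c-4$ in type $ADE$, with $c$ the Coxeter number, while $N=32$ for $G_{33}$ and $N=80$ for $G_{34}$.
\end{Remark}

\section{More on Brauer--Chen algebras}\label{section4}

Let $W$ again be arbitrary, and fix a real $\mu$. We show that Proposition~\ref{PropTransfer} applies to all modules over the algebra introduced in~\cite{Che}. For the symmetric groups this is the Brauer algebra, and the corresponding unitary braid representations go back to Wenzl~\cite{Wen}. We call distinct $H,K\in\A$ \emph{transverse} if no third element of $\A$ contains $H\cap K$.

\begin{Definition}
For $\delta\in\C$, the \emph{Brauer--Chen algebra} $\Br(\delta)$ is generated by the group algebra of $W$ and elements $e_H$, $H\in\A$, with the relations
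\begin{enumerate}\itemsep=0pt
\item[(B1)] $we_Hw^{-1}=e_{wH}$ for $w\in W$, \ $se_H=e_H$ for $s\in W_H$, \ and $e_H^2=\delta e_H$,
\item[(B2)] $e_He_K=e_Ke_H$ if $H$ and $K$ are transverse,
\item[(B3)] $e_He_K=\sum_{s\in R,\ sK=H}\mu_s\,s\,e_K$ if $H$ and $K$ are distinct and not transverse.
\end{enumerate}
\end{Definition}

Versions of this algebra with further relations are quotients of it, so the results below cover their modules as well. On any finite-dimensional module, the operators
\[
t_H=S_H-e_H
\]
form a residue system~\cite{Che}. Indeed, (F) follows from (B1) and (B2) if $Y$ lies on only two hyperplanes. Otherwise, let $Z=\sum_{K\supseteq Y}t_K$. By (B3) and~\eqref{EqEdge}, both $Ze_H$ and $e_HZ$ equal $\big(\sum\mu_ss-\delta\big)e_H$, where the sum runs over the reflections which fix $Y$ pointwise and preserve $H$.

For real $\delta$, the formulas $w^*=w^{-1}$ and $e_H^*=e_H$ turn $\Br(\delta)$ into a $^*$-algebra.

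\begin{Lemma}\label{LemCstar}
If $\delta$ is real and $|\delta|$ is sufficiently large, then $\Br(\delta)$ is a finite-dimensional $C^*$-algebra.
\end{Lemma}
\begin{proof}
Put $\varepsilon=1/\delta$ and $f_H=\varepsilon e_H$. In terms of the $f_H$, the relations keep their form, except that $f_H^2=f_H$ and that the right hand side of (B3) acquires a factor $\varepsilon$. Treating $\varepsilon$ as a central self-adjoint variable, these relations define a $^*$-algebra $A$ over $\C[\varepsilon]$, whose fibre at $\varepsilon\neq0$ is $\Br(1/\varepsilon)$.

Suppose that a product $f_{H_1}\cdots f_{H_j}$ contains two factors whose hyperplanes are equal or not transverse. Choosing such a pair at minimal distance, we can make it adjacent by (B2), and then shorten the product. So $A$ is spanned over $\C[\varepsilon]$ by the finitely many $wf_{H_1}\cdots f_{H_j}$ with pairwise transverse $H_i$. Its quotient $\bar{A}$ by the torsion ideal is a $^*$-algebra which is free of finite rank over $\C[\varepsilon]$, and it has the same fibres as $A$ with finitely many exceptions.

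At $\varepsilon=0$, the $f_H$ are commuting projections. Hence the fibre $\bar{A}_0$ is a $^*$-quotient of the crossed product of a finite-dimensional commutative $C^*$-algebra by $W$, and so is a $C^*$-algebra. The trace of the left regular representation thus satisfies $\operatorname{Re}\Tr(a^*a)>0$ for all non-zero $a\in\bar{A}_0$. By continuity, the same holds in $\bar{A}_\varepsilon$ for small real $\varepsilon$. A finite-dimensional $^*$-algebra in which $a^*a=0$ implies $a=0$ is a $C^*$-algebra.
\end{proof}

\begin{Theorem}\label{TheoBr}
Let $\delta$ be real with $|\delta|$ sufficiently large. Then there is $u_0>0$ such that, for every finite-dimensional $\Br(\delta)$-module $V$ and every real $u$ with $|u|<u_0$, the monodromy representation of
\[
d-u\sum_{H\in\A}\omega_H\,(S_H-e_H)
\]
on $V$ is unitarizable.
\end{Theorem}
\begin{proof}
We assume that Lemma~\ref{LemCstar} applies, and that $|\delta|>\sum_{s\in R}|\mu_s|$. It is enough to treat the finitely many simple modules. Each of them has an inner product for which $W$ is unitary and the $t_H$ are self-adjoint. By Proposition~\ref{PropTransfer}, we only need to show that $t$ is rigid.

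Let $t'_H=S_H-e'_H$ be a locally trivial deformation, so that $e'_H=g_He_Hg_H^{-1}$. The $e'_H$ satisfy (B1), by (E) and because $g_H$ commutes with $W_H$. If $H$ and $K$ are transverse, then $W_H$ preserves $K$ and $W_K$ preserves $H$. In this case (F) reduces to $[e'_H,e'_K]=0$, which is (B2).

Let now $Y$ be an edge lying on at least three hyperplanes. We claim that the sum of the spaces $e_KV$, $K\supseteq Y$, is direct. Suppose that $\sum_Kx_K=0$ with $x_K\in e_KV$, and choose $H$ with $\|x_H\|$ maximal. Applying $e_H$ gives
\[
\delta x_H+\sum_{K\supseteq Y,\ K\neq H}\ \sum_{s\in R,\ sK=H}\mu_s\,sx_K=0,
\]
so that $x_H=0$ by the choice of $\delta$. This proves the claim. By reduction modulo $u$, the sum of the modules $e'_KV[[u]]=g_Ke_KV[[u]]$, $K\supseteq Y$, is direct as well.

Let $H\supseteq Y$. As in Proposition~\ref{PropRigid}, the operator $S_Y-\sum_{K\supseteq Y}e'_K$ commutes with $e'_H$, and so preserves its image. Apply it to an element $x$ of this image, and take the component in $e'_KV[[u]]$ for some $K\supseteq Y$ different from $H$. Using~\eqref{EqEdge}, we obtain
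\[
e'_Kx=\sum_{s\in R,\ sH=K}\mu_s\,sx .
\]
This is (B3).

Thus $W$ and the $e'_H$ define a representation of $\Br(\delta)$ on $V[[u]]$ which deforms $V$. As $\Br(\delta)$ is semi-simple, this representation is conjugate to the constant one by some $g\in\Gg$. The action of $W$ is the same in both, so $g$ commutes with $W$. Hence $t$ is rigid.
\end{proof}

\appendix

\section{Formal monodromy}\label{SecFormal}

We derive here two standard facts in the form in which they were used above. If $t$ is a formal residue system on $V$, the parallel transport of $ut$ is given by a $u$-adically convergent series of iterated integrals. So we obtain a homomorphism $\rho_{ut}\colon B\to\GL(V[[u]])$, which reduces modulo $u$ to the action of $W$.

Let $U$ be the degree completion of the algebra with generators $\mathsf{t}_H$, $H\in\A$, and relations~(F). Let $J\subseteq U$ and $I\subseteq\C P$ be the augmentation ideals. We use the following theorem of Kohno~\cite{Koh}, which rests on the work of K.-T.~Chen~\cite{KTC}: \emph{the monodromy of the universal connection $d-\sum_H\omega_H\mathsf{t}_H$ induces isomorphisms $\C P/I^n\cong U/J^n$ for all $n$.}

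\begin{Lemma}\label{LemRH}
Let $\rho\colon B\to\GL(V[[u]])$ be a homomorphism which reduces modulo $u$ to the action of $W$ on $V$. Then $\rho$ is $\Gg$-conjugate to $\rho_{ut}$ for some formal residue system $t$.
\end{Lemma}
\begin{proof}
The group $W$ permutes the generators of $U$, and the formula $\gamma\mapsto wT(\gamma)$ for the universal connection defines a homomorphism $\Phi\colon\C B\to U\rtimes W$. The induced maps
\[
\C B/I^n\C B\to(U/J^n)\rtimes W
\]
are bijective. Indeed, both sides are free modules over $\C P/I^n\cong U/J^n$, and a system of representatives for $B/P$ is sent to a basis.

We have $\rho(I^n)\subseteq u^n\End(V)[[u]]$. Passing to the limit over $n$, we get $\rho=\psi\circ\Phi$ for a continuous homomorphism $\psi\colon U\rtimes W\to\End(V)[[u]]$ with $\psi(J)\subseteq u\End(V)[[u]]$ and $\psi(w)\equiv w$ modulo~$u$. After conjugation by $|W|^{-1}\sum_ww\,\psi(w)^{-1}\in\Gg$, we may assume that $\psi(w)=w$ for all $w\in W$. Then $t_H=u^{-1}\psi(\mathsf{t}_H)$ is a formal residue system, and $\rho_{ut}=\psi\circ\Phi$.
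\end{proof}

Fix $H\in\A$. Choose a point $x\in H$ lying on no other reflecting hyperplane, and a vector $\xi\perp H$ so small that the disc $\{x+z\xi\mid |z|\leq 2\}$ meets no other reflecting hyperplane. Put $\zeta=\exp(2\pi i/n_H)$, and let $\gamma$ be a path in $X$ from $x_0$ to $x+\xi$. The \emph{braided reflection} $\sigma_H\in B$ is the path which follows $\gamma$, then the positive arc from $z=1$ to $z=\zeta$, and then $s_H\gamma$ backwards.

\begin{Lemma}\label{LemLocal}
For each formal residue system $t$, the element $\rho_{ut}(\sigma_H)$ is $\Gg$-conjugate to
\[
s_H^{-1}\exp(2\pi i\,ut_H/n_H).
\]
\end{Lemma}
\begin{proof}
On the disc, flat sections satisfy $f'=u\big(t_H/z+A(z)\big)f$, where the coefficient of each power of $u$ in $A$ is holomorphic. A matrix $Q(z)z^{ut_H}$ solves this equation if and only if
\[
zQ'=u[t_H,Q]+uzAQ .
\]
Solving order by order in $u$, we find a unique solution $Q$ with holomorphic coefficients and $Q(0)=1$, and it takes values in $\Gg$. By uniqueness and (E), $Q(\zeta z)=s_HQ(z)s_H^{-1}$. The transport along the arc is therefore $s_HQ(1)s_H^{-1}\exp(2\pi i\,ut_H/n_H)Q(1)^{-1}$. Since $T(s_H\gamma)=s_HT(\gamma)s_H^{-1}$, we obtain
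\[
\rho_{ut}(\sigma_H)=g\,s_H^{-1}\exp(2\pi i\,ut_H/n_H)\,g^{-1},\qquad g=T(\gamma)^{-1}Q(1)\in\Gg.\qedhere
\]
\end{proof}

\end{document}
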